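\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[Commutators and Character Varieties]{Commutators and the Fundamental Group of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give direct proofs of the two theorems of Biswas and Lawton on fundamental groups of character varieties of surfaces. For an open surface, the loops that have to be killed can be placed inside single conjugation orbits. For a closed surface, we work with the product of commutators as a map between finite-dimensional manifolds, and use neither holomorphic bundles nor gauge theory.
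\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected compact Lie group or a connected complex reductive algebraic group, and put $DG=[G,G]$. For a finitely generated group $\Gamma$, the closed conjugation orbits in $\hm(\Gamma,G)$ form the character variety $\fX_\Gamma(G)$. This is the orbit space in the compact case, and the GIT quotient with its Euclidean topology in the complex case \cite[Theorem 2.1]{FL2}. We write $\fX_{g,n}(G)$ when $\Gamma$ is the fundamental group of an orientable surface of genus $g$ with $n$ punctures. Throughout, ``simply connected'' includes ``connected''.

Lawton and Ramras \cite{LR} determined $\pi_1(\fX_{g,n}(G))$ in many cases where $\pi_1(G)$ has no torsion. Our subject is the following pair of theorems of Biswas and Lawton \cite{BL}.

\begin{alphatheorem}\label{thm:open}
If $n>0$, then $\pi_1(\fX_{g,n}(G))\cong\pi_1(G/DG)^{2g+n-1}$ for every $G$ as above. In particular, this group is trivial for semisimple $G$.
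\end{alphatheorem}

\begin{alphatheorem}\label{thm:closed}
Let $g\geq0$ and $m\geq1$. The group $\pi_1(\fX_{g,0}(G))$ is trivial for $G=\SL(m,\C)$ and $\SU(m)$, and is isomorphic to $\Z^{2g}$ for $G=\GL(m,\C)$ and $\U(m)$.
\end{alphatheorem}

The shortest earlier proof of Theorem \ref{thm:open} that we know is due to Biswas, Lawton and Ramras \cite{BLR}. It lifts paths by Kempf--Ness theory and slices, and reduces to $DG$ by a fibration of character varieties. It then quotes the deformation retraction of \cite{FL1} and the compact one-generator case of the theorem. Section \ref{sec:open} replaces all of this by two lemmas, each proved in a paragraph, which treat compact and complex groups together.

The proof of Theorem \ref{thm:closed} in \cite{BL} rests on non-abelian Hodge theory, Simpson's normality theorem \cite{Si}, the simple connectivity of the moduli space of stable bundles, and cases imported from \cite{LR}. The one in \cite{BLR} rests on the simple connectivity of the representation space. That is quoted from Li \cite{Li} for complex groups, and derived from the Yang--Mills flow and the Harder--Narasimhan stratification for compact groups. In Section \ref{sec:closed} we obtain it from the matrix equation itself. For $\SU(m)$ we use one explicit function, whose non-minimal critical points all have index at least three. For $\SL(m,\C)$ we cut off a handle, which exhibits the representation space as a fiber product.

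\begin{remark}
{\rm Section \ref{sec:closed} is longer than its counterpart in \cite{BL}, which is a deduction from the deep results just listed. The simplification is that none of them is needed. We do not reprove the extension of Theorem \ref{thm:closed} to other groups given in \cite{BLR}.}
\end{remark}

\section{Open surfaces}\label{sec:open}

We need three standard properties of the projection $q:\hm(\Gamma,G)\to\fX_\Gamma(G)$. Its source and target are semi-algebraic, so covering space theory applies to them. It is a topological quotient map, since it takes closed invariant sets to closed sets (see \cite[p.~141]{Sch} or \cite[\S2.1]{FL2} for complex $G$). Its fibers are connected, since each is a union of connected orbits whose closures all contain the same closed orbit.

\begin{lemma}\label{lem:onto}
If $\hm(\Gamma,G)$ is connected, then $q$ is surjective on $\pi_1$.
\end{lemma}

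\begin{proof}
Let $Y\to\fX_\Gamma(G)$ be the connected covering corresponding to the image of $q_*$. Then $q$ lifts to $Y$. The lift is constant on each fiber of $q$, as that fiber is connected, so it descends to a continuous section of the covering. A connected covering with a section has one sheet.
\end{proof}

\begin{lemma}\label{lem:loop}
Every loop in $DG$ is freely homotopic to a loop contained in one conjugacy class.
\end{lemma}

\begin{proof}
Let $H$ be the universal cover of the semisimple group $DG$, and $T\subset H$ a maximal torus. Let $a\in H$ represent a Coxeter element of the Weyl group. A Coxeter element fixes no non-zero vector of $\mathrm{Lie}(T)$, so the endomorphism $t\mapsto ata^{-1}t^{-1}$ of $T$ is surjective. The given loop corresponds to a central element $z\in H$, which lies in $T$. Hence $ata^{-1}=zt$ for some $t\in T$. Choose a path $a_s$ from the identity to $a$. The path $a_sta_s^{-1}$ runs from $t$ to $zt$, so its image in $DG$ is the required loop.
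\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Here $\Gamma$ is free of rank $r=2g+n-1$, and $\hm(\Gamma,G)=G^r$. The invariant map $G^r\to(G/DG)^r$ factors through $q$, giving
$$\pi_1(G)^r\xrightarrow{\ q_*\ }\pi_1(\fX_{g,n}(G))\longrightarrow\pi_1(G/DG)^r.$$
Since $DG$ is connected, the composite is onto, and its kernel is generated by the loops $(1,\dots,\gamma,\dots,1)$ with $\gamma$ a loop in $DG$. By Lemma \ref{lem:loop}, each of these is freely homotopic to a loop in one orbit, and $q$ maps that orbit to a point. Thus $q_*$ and the composite have the same kernel. As $q_*$ is onto by Lemma \ref{lem:onto}, the second arrow is an isomorphism.
\end{proof}

The real reductive case follows just as in \cite{BL}.

\begin{corollary}
For a connected real reductive group $L$ with maximal compact subgroup $K$, and $n>0$, we have $\pi_1(\fX_{g,n}(L))\cong\pi_1(K/DK)^{2g+n-1}$.
\end{corollary}

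\begin{proof}
The spaces $\fX_{g,n}(L)$ and $\fX_{g,n}(K)$ are homotopy equivalent \cite{CFLO}, and Theorem \ref{thm:open} applies to $K$.
\end{proof}

\begin{remark}
{\rm The plan of proving surjectivity and then killing loops one coordinate at a time comes from \cite{BL}. Lemma \ref{lem:onto} is proved in \cite{LR,BLR} by path lifting; the covering argument above is a general one for quotient maps with connected fibers \cite{CGM}. The Coxeter element is taken from the usual proof of Got\^o's commutator theorem \cite{Got}, and Lemma \ref{lem:loop} is in the spirit of Armstrong's theorem on orbit spaces \cite{Ar}.}
\end{remark}

\section{Closed surfaces}\label{sec:closed}

Fix $m\geq2$. Write $[a,b]=aba^{-1}b^{-1}$ and
$$\mu_k(a_1,b_1,\dots,a_k,b_k)=[a_1,b_1]\cdots[a_k,b_k],\qquad \mu_0=I.$$
The representation space of the closed surface of genus $g$ is $R_g(G)=\mu_g^{-1}(I)\subset G^{2g}$. Call a tuple of operators {\it simple} if only the scalars commute with all its entries. We begin with a classical computation (compare \cite{Gol}).

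\begin{lemma}\label{lem:sub}
Let $x$ be a simple $2k$-tuple in $\GL(V)$, respectively $\U(V)$, and let $S=\SL(V)$, respectively $\SU(V)$. Then $\mu_k:x\cdot S^{2k}\to S$ is a submersion at $x$.
\end{lemma}

\begin{proof}
The right-translated derivative of $[ae^{tu},be^{tv}]$ at $t=0$ is
$$\Ad_a(1-\Ad_b)u+\Ad_{ab}(1-\Ad_a^{-1})v.$$
Let $\xi\in\mathrm{Lie}(S)$ be orthogonal, for the trace form, to the right-translated image of $d\mu_k$. Apply the formula to the first pair $(a,b)$ of $x$. Varying $u$ shows that $\eta=\Ad_a^{-1}\xi$ commutes with $b$. Varying $v$ then shows that $\eta$ commutes with $a$. So $\xi=\eta$ commutes with both. The remaining pairs contribute the derivative of $\mu_{k-1}$ followed by $\Ad_{[a,b]}$, which fixes $\xi$. By induction $\xi$ commutes with every entry of $x$. It is therefore a traceless scalar, and so is zero.
\end{proof}

We treat the unitary case first. The {\it index} of a possibly degenerate critical point is the largest dimension of a subspace on which the Hessian is negative definite. As in \cite{AB}, we want a function whose minima are the representations and whose other critical points have large index.

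Put $\delta=\pi/(2m)$, $\kappa=\cos\delta$ and $\psi(\theta)=\log(1-\kappa\cos\theta)$, so that
$$\psi'(\theta)=\frac{\kappa\sin\theta}{1-\kappa\cos\theta},\qquad
\psi''(\theta)=\frac{\kappa(\cos\theta-\kappa)}{(1-\kappa\cos\theta)^2}.$$
On the open arc $J=(\delta,2\pi-\delta)$ of $\R/2\pi\Z$ we have $\psi''<0$, so $\psi'$ is injective there. For a unitary operator $c$ with eigenvalues $e^{i\theta_j}$, set
$$h(c)=\log\det\Bigl(I-\frac{\kappa}{2}(c+c^{-1})\Bigr)=\sum_j\psi(\theta_j).$$
This function is smooth, and it takes its least value only at $c=I$.

\begin{lemma}\label{lem:index}
If $\dim V\leq m$, every critical point $c\neq I$ of $h$ on $\SU(V)$ has index at least $3$.
\end{lemma}

\begin{proof}
Take $\theta_j\in(-\pi,\pi]$; their sum lies in $2\pi\Z$. Varying the eigenvalues shows that all the $\psi'(\theta_j)$ are equal. Hence the $\sin\theta_j$ are all positive, all negative or all zero, and so the $\theta_j$ are all $\geq0$ or all $\leq0$. If at most one of them were in $J$, we would have $|\sum\theta_j|\leq\pi+m\delta<2\pi$. The sum would then vanish, forcing $c=I$.

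So two of the angles lie in $J$, and by injectivity of $\psi'$ they have a common value $\theta$. Consider the copy of $\mathfrak{su}(2)$ acting on the corresponding plane. If $\xi\neq0$ in this copy has eigenvalues $\pm i\tau$, then
$$h(ce^{t\xi})=\psi(\theta+t\tau)+\psi(\theta-t\tau)+\text{constant}.$$
The second derivative at $t=0$ is $2\tau^2\psi''(\theta)<0$.
\end{proof}

\begin{proposition}\label{prop:su}
For $g\geq1$, the space $R=R_g(\SU(m))$ is simply connected.
\end{proposition}

\begin{proof}
The function $\varphi=h\circ\mu_g$ on $\SU(m)^{2g}$ takes its least value exactly on $R$. Let $x\notin R$ be a critical point. Split $\C^m$ orthogonally into irreducible subspaces for the entries of $x$, and choose a summand $V$ on which $\mu_g(x)$ is not the identity. The tuple $x|_V$ is simple by Schur's lemma.

Let $\SU(V)$ act trivially on $V^\perp$. On the submanifold $x\cdot\SU(V)^{2g}$ we have $\varphi(y)=h(\mu_g(y|_V))+\text{constant}$. By Lemma \ref{lem:sub}, the map $y\mapsto\mu_g(y|_V)\in\SU(V)$ is a submersion at $x$. Thus $\mu_g(x|_V)$ is critical for $h$, and the Hessian of $\varphi$ along this submanifold is the pullback of that of $h$ by a linear surjection. By Lemma \ref{lem:index}, $x$ has index at least $3$.

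The compact real algebraic set $R$ is a retract of a neighborhood. It is therefore a retract of $E=\{\varphi\leq\epsilon\}$ for a regular value $\epsilon$ slightly above the minimum. A $C^2$-small perturbation supported outside $E$ makes $\varphi$ a Morse function outside $E$. The new critical points there are close to old ones, so they still have index at least $3$. By Morse theory \cite[\S3]{Mi}, $\SU(m)^{2g}$ is obtained from $E$, up to homotopy, by attaching cells of dimension at least $3$. Such cells change neither $\pi_0$ nor $\pi_1$. Hence $E$ is simply connected, and so is its retract $R$.
\end{proof}

For the complex case we need a topological lemma and some linear algebra.

\begin{lemma}\label{lem:product}
Let $f:M\to B$ and $f':M'\to B$ be surjective algebraic submersions of smooth complex varieties, with connected general fibers. Suppose that $M$, $M'$ and $B$ are simply connected and that $\pi_2(B)=0$. Then $P=M\times_BM'$ is simply connected.
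\end{lemma}

\begin{proof}
We use the following form of Nori's lemma \cite[Lemma 1.5]{No}.

\smallskip
\noindent$(*)$ {\it Let $Y\to Z$ be a surjective holomorphic submersion with $Z$ simply connected. Suppose that it is a topological bundle with connected fiber $F$ over the complement $Z_0$ of a proper analytic subset. Then $Y$ is connected and $\pi_1(F)\to\pi_1(Y)$ is onto.}
\smallskip

Indeed, the preimage $Y_0$ of $Z_0$ is connected, and its complement is a nowhere dense analytic set. So $Y$ is connected and $\pi_1(Y_0)\to\pi_1(Y)$ is onto. It follows that the image of $\pi_1(F)$ is normal, and that the quotient by it is a quotient of $\pi_1(Z_0)$. By transversality, $\pi_1(Z_0)$ is normally generated by boundaries of arbitrarily small discs in $Z$. These discs lift to $Y$ by local sections, which proves $(*)$.

A morphism of complex varieties is a topological bundle over a dense Zariski open subset of its target \cite[Corollaire 5.1]{Ve}. Choose such a set $B_0$ for both $f$ and $f'$, and let $F$ and $F'$ be the fibers over a point $b\in B_0$. Apply $(*)$ to the two projections of $P$. We find that $P$ is connected, and that each of $\pi_1(F)$ and $\pi_1(F')$ maps onto $A=\pi_1(P)$. Their images commute, because $F\times F'\subset P$. So $A$ is abelian. Let $\alpha\in H^1(P;A)=\hm(A,A)$ be the identity.

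Let $U\subset B$ be a ball over which $f'$ has a section $s$. Pull $\alpha$ back along $x\mapsto(x,s(f(x)))$ to obtain a class $\alpha_U\in H^1(f^{-1}(U);A)$. By $(*)$, the space $f^{-1}(U)$ is connected, and $\alpha_U$ is determined by its restriction to the fiber over any one point of $U\cap B_0$. That restriction does not depend on $s$, since the fiber of $f'$ over the same point is connected. Hence the direct image $f_*A$ is the constant sheaf $A$, and the classes $\alpha_U$ form a global section of $R^1f_*A$.

The Leray spectral sequence gives an exact sequence
$$H^1(M;A)\longrightarrow H^0(B;R^1f_*A)\longrightarrow H^2(B;A).$$
Both ends vanish, as $\pi_1(M)$, $\pi_1(B)$ and $\pi_2(B)$ are trivial. So $\alpha_U=0$ for a small ball $U$ around $b$. This says that the surjection $\pi_1(F)\to A$ is zero.
\end{proof}

In the next lemma and proposition, $G=\SL(m,\C)$ and $d=\dim G=m^2-1$. Let $N_k\subset G^{2k}$ be the Zariski closed set of non-simple tuples. The idea in part (3), that characteristic polynomials are affine-linear in a single row or column, goes back to the rationality proof in \cite{RBC}.

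\begin{lemma}\label{lem:count}
For $k\geq1$, the following hold.
\begin{enumerate}
\item The codimension of $N_k$ is at least $(2k-1)(2m-2)\geq2$.
\item Each fiber of $\mu_k:G^{2k}\to G$ has dimension at most $(2k-1)d+m-1$.
\item The general fiber of $\mu_k$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a non-scalar matrix, some polynomial in it is a non-scalar idempotent or a non-zero matrix of square zero. Matrices of these two kinds form finitely many conjugacy classes, and a class of rank $j$ has dimension $e=2j(m-j)\geq2m-2$. The tuples commuting with some member of this class form a set of dimension at most $e+2k(d-e)=2kd-(2k-1)e$.

(2) Fixing all pairs but the first reduces us to $k=1$. Characteristic polynomials depend on $m-1$ parameters, and each belongs to finitely many conjugacy classes. So the elements $a\in G$ with centralizer of dimension $e$ form a set of dimension at most $m-1+d-e$. Given $a$ and $[a,b]$, the element $b$ is confined to a coset of that centralizer.

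(3) The equation $\mu_k(a,b,y)=c$ reads $bab^{-1}=za$, where $z=\mu_{k-1}(y)c^{-1}$. It implies
$$\det a=1,\qquad \det(tI-a)=\det(tI-za).$$
Fix $c$, $y$ and the matrix $p$ of the first $m-1$ columns of $a$. The condition $\det a=1$ and the coefficients of $t,\dots,t^{m-1}$ then give $m$ affine-linear equations for the last column; the constant terms agree because $\det z=1$. Let
$$W\subset G\times G^{2k-2}\times\C^{m(m-1)}$$
be the Zariski open set of triples $(c,y,p)$ for which this system has a unique solution and the resulting $a$ has distinct eigenvalues. To see that $W\neq\emptyset$, take $z=e^{2\pi i/m}I$ and let the columns of $p$ be the standard vectors $e_2,\dots,e_m$. The only solution is then the companion matrix of $t^m+(-1)^m$.

Let $\Omega\subset G^{2k}$ be the preimage of $W$ under $(a,b,y)\mapsto(c,y,p)$. At a point of $W$, the matrices $a$ and $za$ have the same distinct eigenvalues, so the possible $b\in G$ form a coset of a maximal torus. Choosing eigenvectors locally shows that $\Omega\to W$ is a bundle with connected fibers. The part of $W$ with a given $c$ is Zariski open in an irreducible variety, so $\Omega\cap\mu_k^{-1}(c)$ is connected. Since $\Omega$ is dense and Zariski open in $G^{2k}$, this intersection is dense in $\mu_k^{-1}(c)$ for general $c$. Thus the general fiber is connected. It is also smooth, hence irreducible.
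\end{proof}

\begin{proposition}\label{prop:sl}
For $g\geq2$, the variety $R=R_g(\SL(m,\C))$ is simply connected.
\end{proposition}

\begin{proof}
Reversing a tuple inverts its product of commutators, so we may write
$$R=\{(x,y)\in G^2\times G^{2g-2}\ :\ \mu_1(x)=\mu_{g-1}(y)\}.$$
Let $P\subset R$ be the Zariski open set where both $x$ and $y$ are simple. Then $P=M\times_BM'$, where
$$M=G^2\setminus N_1,\qquad B=\mu_1(M),\qquad M'=\mu_{g-1}^{-1}(B)\setminus N_{g-1}.$$
By Lemma \ref{lem:sub}, $B$ is Zariski open and both maps to $B$ are submersions. The second is onto because $(x,I,\dots,I)\in M'$ for $x\in M$. Their general fibers are connected by Lemma \ref{lem:count}(3).

Suppose that $G\setminus B$ had a component $D$ of codimension one. Being closed and conjugation invariant, $D$ would contain a diagonal matrix, and this is a commutator by the proof of Lemma \ref{lem:loop}. Then $\mu_1^{-1}(D)\subset N_1$ would be non-empty and locally defined by one equation, contrary to Lemma \ref{lem:count}(1). Thus $B$, $M$ and $M'$ are complements of subvarieties of complex codimension at least two in powers of $G$; for $M'$ we use that $\mu_{g-1}$ is a submersion off $N_{g-1}$. Removing such subvarieties changes neither $\pi_1$ nor $\pi_2$, and both groups vanish for $G$. By Lemma \ref{lem:product}, $P$ is simply connected.

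It remains to pass from $P$ to $R$. Parts (1) and (2) of Lemma \ref{lem:count}, applied respectively to a non-simple half of $(x,y)$ and to the other half, give
$$\dim(R\setminus P)\leq(2g-1)d-(m-1).$$
The scheme $\mu_g^{-1}(I)$ is locally defined by $d$ equations in $G^{2g}$, so its components have dimension at least $(2g-1)d=\dim P$. Hence $P$ is dense, and this scheme is an irreducible local complete intersection. By Lemma \ref{lem:sub}, its singular points lie in $R\cap N_g\subset R\setminus P$. For $m\geq3$ they therefore have codimension at least two. The same holds for $m=2$, since then $\dim N_g\leq2g+2$ and $\dim R=6g-3$. By Serre's criterion, $R$ is normal.

The inclusion of a dense Zariski open set in a connected normal variety is surjective on $\pi_1$ \cite[(0.7)]{FuLa}. So $R$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The cases $g=0$ and $m=1$ are immediate. Lemma \ref{lem:onto}, with Propositions \ref{prop:su} and \ref{prop:sl}, settles $\SU(m)$ for $g\geq1$ and $\SL(m,\C)$ for $g\geq2$.

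For $g=1$, let $T$ be the diagonal subgroup of $G=\SL(m,\C)$ or $\SU(m)$, and $S_m$ the symmetric group. Closed orbits of commuting pairs are those of diagonal pairs, so $T^2/S_m\to\fX_{1,0}(G)$ is a continuous bijection. It is proper, since the roots of a monic polynomial are bounded in terms of its coefficients, and so it is a homeomorphism. The radial deformation retraction of the complex torus onto the compact one commutes with $S_m$. Thus, as in \cite{FL1,FL2}, $\fX_{1,0}(\SL(m,\C))$ is homotopy equivalent to the simply connected space $\fX_{1,0}(\SU(m))$.

Finally, let $G=\GL(m,\C)$ or $\U(m)$. Taking determinants maps $\fX_{g,0}(G)$ to $(\C^*)^{2g}$ or $(S^1)^{2g}$. Dividing each matrix by a locally chosen $m$-th root of its determinant shows that this map is a bundle with fiber $\fX_{g,0}(DG)$. The fiber is simply connected, so $\pi_1(\fX_{g,0}(G))\cong\Z^{2g}$.
\end{proof}

\end{document}
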